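\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\B}{\operatorname{B}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\ul}{\underline}
\newcommand{\hn}[1]{\|#1\|_{C^\beta}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
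\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The Minimax Risk of H\"older Regression\\ Under Arbitrary Covariate Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constants, the minimax risk of regression over a H\"older ball under covariate shift. The result holds for every smoothness $\beta>0$, every dimension $d$, all sample sizes, and every pair of Borel source and target distributions. The risk is the integral, under the target, of a squared pointwise modulus. We show that it can be attained for all pairs by one estimator that knows neither distribution if and only if $\beta\le 1$ or $\beta\ge (d-1)/2$. Under the local mass assumption of Zamolodtchikov (2026), the risk is an explicit integral of the two densities, and one estimator attains it for all $\beta$ simultaneously. This removes the logarithmic factors from the known transfer function bounds.
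\end{abstract}

\begingroup
\renewcommand{\thefootnote}{}
\footnotetext{\textit{keywords:} Adaptation, Covariate Shift, Minimax, Modulus of Continuity, Singular Design.}
\endgroup

\section{Introduction}\label{sec.intro}

A predictor is often trained on one population and used on another. Under \textit{covariate shift} \cite{Shi}, the two populations share the regression function, but their covariates follow different laws, a \textit{source} $P$ and a \textit{target} $Q$. One observes $n$ source and $m$ target samples and measures the error in $L^2(Q)$. There are two basic questions. What is the minimax risk for a given pair $(P,Q)$? Can it be attained without knowing the pair?

The first minimax results for H\"older functions describe the worst pair in a class, defined by a transfer exponent \cite{KM} or by an integrated inverse ball mass \cite{PMW}. A given pair can be much easier than the worst one. Local rates that follow the design were obtained in dimension one in \cite{Gai,SZ}, and the minimax rate for a power-law source and a uniform target was studied in \cite{ZY}. Targets close to a manifold are treated in \cite{WDM}, and unbounded designs in \cite{ZL,ZH}. For ellipsoids, the risk of every fixed pair is characterised in \cite{PWX} by a Hilbert space argument, which does not apply to H\"older balls.

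Our starting point is the work of Zamolodtchikov \cite{Zam}. It bounds the error through a \textit{transfer function} and identifies the regimes in which the two sample sizes interact multiplicatively. Its upper bound requires a known smoothness $\beta\le1$, loses logarithmic factors, and assumes that both distributions have bounded densities with a \textit{local mass} property. This excludes Gaussians, densities that vanish polynomially, and singular measures. Its lower bound is a worst case over a class of pairs. Related integrability conditions have since been used for more general designs in \cite{Vie}, for the different problem of estimating a target expectation.

We answer both questions with no assumption on $P$ and $Q$.
\begin{enumerate}
\item For every $\beta>0$, the minimax risk is of the order of the $Q$-integral of a squared pointwise modulus (Theorem \ref{th.minimax}). The constants do not depend on $P,Q,n,m$.
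\item Adaptation to all pairs is possible exactly when $\beta\le1$ or $\beta\ge(d-1)/2$. In the remaining range, not knowing the source costs a power of $n$ (Theorem \ref{th.adapt}).
\item Under the local mass assumption, adaptation to the pair and to the smoothness is free for all $\beta$ and $d$ (Theorem \ref{th.localmass}). The upper bound of \cite{Zam} follows, and holds in expectation without logarithms (Corollary \ref{cor.transfer}).
\end{enumerate}

\noindent\textbf{Paper organisation.} Section \ref{sec.prelim} sets up the model and defines the modulus. Section \ref{sec.main} contains the results and examples. Section \ref{sec.disc} explains how to evaluate the modulus and describes the estimators. The proofs are in the appendix.

\medskip
\noindent\textbf{Notations.} $\B(x,r)$ is a closed Euclidean ball, and $\|f\|_\nu$ is the norm of $L^2(\nu)$. For a cube $I$, $aI$ is the concentric cube with $a$ times the side. Positive constants $c,C$ may change from line to line, and $\lesssim$, $\gtrsim$, $\asymp$ hide such constants. We put $r_\beta:=2\beta/(2\beta+d)$.

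\section{Preliminaries}\label{sec.prelim}

\noindent\textbf{Nonparametric regression model.} Write $\beta=\ell+\alpha$ with an integer $\ell\ge0$ and $\alpha\in(0,1]$. For $f\in C^\ell(\RR^d)$, let
\[
[f]_\beta:=\max_{|a|=\ell}\sup_{x\ne y}\frac{|\partial^af(x)-\partial^af(y)|}{\|x-y\|^\alpha},\qquad \hn f:=\|f\|_\infty+[f]_\beta .
\]
The space $C^\beta$ consists of the functions of finite norm, and $\mH(L,\beta)$ is its ball of radius $L$. For $\beta\le1$ this is the class used in \cite{Zam}. We observe
\[
Y_i=f_*(X_i)+\eps_i,\qquad i=1,\dots,n+m,\qquad f_*\in\mH(L,\beta),
\]
where the $\eps_i$ are i.i.d., centred, of variance at most $\sigma^2$, and independent of the covariates.

\medskip
\noindent\textbf{Covariate shift.} The covariates are independent. The first $n$ have law $P$ and the other $m$ have law $Q$, where $P,Q$ are Borel probability measures on $\RR^d$, $n,m\ge0$ and $n+m\ge1$. We set
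\[
\mu:=nP+mQ,\qquad \wh\mu:=\sum_{i=1}^{n+m}\delta_{X_i}.
\]

\noindent\textbf{Prediction loss.} The minimax risk of the pair is
\[
\mR_{n,m}(P,Q):=\inf_{\wh f}\sup_{f_*\in\mH(L,\beta)}\E\|\wh f-f_*\|_Q^2,\qquad\text{with }\eps_i\sim\mN(0,\sigma^2).
\]
The estimator in this infimum may depend on $P$ and $Q$.

\medskip
\noindent\textbf{Modulus.} The next quantity is a version of the modulus of continuity of Donoho and Liu \cite{DL,Don}. It measures how large a smooth function can be at $x$ while remaining undetectable.

\begin{definition}[Modulus]
For a finite Borel measure $\nu$ on $\RR^d$, let $N_\nu(f):=\hn f+\|f\|_\nu$ and
\[
\omega_\nu(x):=\sup\{|f(x)|:f\in C^\beta,\ N_\nu(f)\le1\}.
\]
\end{definition}

\noindent\textbf{Regularity.} The following notions come from \cite{Zam}. They are not used in Theorems \ref{th.minimax} and \ref{th.adapt}.

\begin{definition}[Local mass]
The class $\mP(\theta)$ consists of the distributions $P$ with a Lebesgue density $p$ such that $\theta^{-1}p(x)r^d\le P(\B(x,r))\le\theta p(x)r^d$ for all $x\in\supp P$ and $r\in(0,1]$.
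\end{definition}

When $P$ and $Q$ have densities $p$ and $q$, the transfer functions are $\mT_P(\gamma):=\int p^{-\gamma}dQ$ and $\mT_Q(s):=\int q^{-s}dQ$. The indices $\gamma^*$ and $s^*$ are the suprema of the exponents for which they are finite.

\section{Main Results}\label{sec.main}

\subsection{Minimax risk and adaptation to the design}

\begin{theorem}[Minimax risk of every pair]\label{th.minimax}
Let $d\ge1$ and $\beta>0$. There is $c=c(d,\beta)>0$ such that, for all $L,\sigma>0$, all $P,Q$ and all $n,m$,
\[
c\,(L\wedge\sigma)^2\int\omega_\mu^2\,dQ\ \le\ \mR_{n,m}(P,Q)\ \le\ 17\,(L\vee\sigma)^2\int\omega_\mu^2\,dQ .
\]
\end{theorem}

For $\beta\le1$, the modulus depends only on masses of balls (Proposition \ref{prop.spread}), and the theorem reads
\begin{equation}\label{eq.spread}
\mR_{n,m}(P,Q)\asymp\int h_\mu^{2\beta}\,dQ,\qquad h_\mu(x):=\sup\big\{h\in(0,1]:h^{2\beta}\mu(\B(x,h))\le1\big\}.
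\end{equation}
The estimator behind the upper bound uses $\mu$. The next theorem says exactly when this knowledge can be dispensed with.

\begin{theorem}[Threshold for design adaptation]\label{th.adapt}\leavevmode
\begin{enumerate}
\item[$(i)$] Suppose that $\beta\le1$ or $\beta\ge(d-1)/2$. The estimator $\wh f$ in \eqref{eq.linear}, which depends only on $\beta$ and the data, satisfies
\[
\sup_{f_*\in\mH(L,\beta)}\E\big(\wh f(x)-f_*(x)\big)^2\le C(d,\beta)\,(L\vee\sigma)^2\,\omega_\mu(x)^2
\]
for all $P,Q,n,m$ and all $x\in\RR^d$. Hence its maximal risk is at most $C(d,\beta,L/\sigma)\,\mR_{n,m}(P,Q)$.
\item[$(ii)$] Suppose that $1<\beta<(d-1)/2$, that $m=0$, and that the noise is $\mN(0,\sigma^2)$. There are $\eta=\eta(d,\beta)>0$ and $c=c(d,\beta,L,\sigma)>0$ with the following property. For all large $n$ there are a target $Q$ and a finite set $\mP_n$ of sources such that every estimator $\wh f$ satisfies
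\[
\max_{P\in\mP_n}\ \frac{\sup_{f_*\in\mH(L,\beta)}\E\|\wh f-f_*\|_Q^2}{\mR_{n,0}(P,Q)}\ \ge\ c\,n^{\eta}.
\]
\end{enumerate}
\end{theorem}

In particular, adaptation is possible for every $\beta$ when $d\le3$. No logarithm is lost at the critical value $\beta=(d-1)/2$.

\subsection{Analysis of the rates under local mass}

We now return to the setting of \cite{Zam}. We assume that $\supp Q\subseteq\supp P$, which holds as soon as $\gamma^*>0$. For real $n,m\ge0$, define
\[
\Psi(n,m):=\int\big(1+np+mq\big)^{-r_\beta}\,dQ .
\]

\begin{theorem}[Exact rate and full adaptation]\label{th.localmass}
Suppose that $\E e^{v\eps_1}\le e^{\sigma^2v^2/2}$ for $|v|\le1/\sigma$. There is an estimator $\widetilde f$, depending only on $(d,L,\sigma)$ and the data, with the following property. For all $\beta,\theta>0$, all $P,Q\in\mP(\theta)$ with $\supp Q\subseteq\supp P$, all $n,m$, all $f_*\in\mH(L,\beta)$ and all $u\ge1$,
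\[
\E\|\widetilde f-f_*\|_Q^2\le C\,\Psi(n,m),\qquad
\PP\Big\{\|\widetilde f-f_*\|_Q^2\ge C\,\Psi\Big(\frac nu,\frac mu\Big)\Big\}\le e^{-u}.
\]
Moreover, every such pair satisfies $\mR_{n,m}(P,Q)\ge c\,\Psi(n,m)$. The constants depend only on $(d,\beta,\theta,L,\sigma)$.
\end{theorem}

\begin{corollary}[Transfer function bounds]\label{cor.transfer}
In the setting of Theorem \ref{th.localmass}, let $n,m>0$.
\begin{enumerate}
\item[$(i)$] If $\gamma,s\ge0$, $a\in[0,1]$ and $a\gamma+(1-a)s\le r_\beta$, then
\[
\Psi(n,m)\le\big(\mT_P(\gamma)\,n^{-\gamma}\big)^{a}\big(\mT_Q(s)\,m^{-s}\big)^{1-a}.
\]
\item[$(ii)$] Let $\gamma,s\in(0,\infty)\setminus\{r_\beta\}$, and suppose only that $Q\{p\le t\}\le At^\gamma$ and $Q\{q\le t\}\le At^s$ for all $t>0$. Then, with $C=C(A,\gamma,s,r_\beta)$,
\begin{align*}
\Psi(n,m)&\le C\big(n^{-(\gamma\wedge r_\beta)}\wedge m^{-(s\wedge r_\beta)}\big),\\
\Psi(n,m)&\le C\,n^{-\gamma\frac{r_\beta-s}{\gamma-s}}\,m^{-s\frac{\gamma-r_\beta}{\gamma-s}}\qquad\text{if }(\gamma-r_\beta)(s-r_\beta)<0 .
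\end{align*}
\end{enumerate}
\end{corollary}

In $(i)$, the choices $a\in\{0,1\}$, with exponents capped at $r_\beta$, give the wedge rate of \cite[Theorem 4]{Zam}. The choice $a=(r_\beta-s)/(\gamma-s)$ gives its accelerated rate. Taking $u=\tau\log(nm)$ in Theorem \ref{th.localmass} recovers that theorem, now for every $\beta>0$ and without knowledge of $\beta$. The bound in expectation has no logarithmic factor.

Part $(ii)$ reaches the exponents $\gamma=\gamma^*$ and $s=s^*$ for Pareto and exponential pairs on the line, where the transfer functions are infinite. The rates are then those of the lower bound \cite[Theorem 6]{Zam}. The value $r_\beta$ has to be excluded: a Pareto pair with $\gamma^*=r_\beta$ has $\mR_{n,0}\asymp n^{-r_\beta}\log n$, by \eqref{eq.layer} below.

\subsection{Heuristics, related works and examples}

\noindent\textbf{Heuristics for the lower bound.} Theorem \ref{th.minimax} says that one prior is nearly least favourable at all points at once. For $\beta\le1$, disjoint bumps of width $h_\mu$ suffice. For $\beta>1$, a function can hide from the data by vanishing where $\mu$ is concentrated, and the extremal function at $x$ may involve several scales. We show that the dimension of the space of hidden Taylor polynomials changes at boundedly many scales, and that these scales vary slowly with $x$. Boundedly many families of disjointly supported functions then capture the modulus everywhere.

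\medskip
\noindent\textbf{Heuristics for the threshold.} Adaptation requires that a function that is small on the sample be small in $L^2(\mu)$, near the point of interest. The usual entropy argument asks for $\beta>d/2$. At the relevant scale, however, some nearly polynomial function is hidden, so most of the mass of $\mu$ lies near its zero set. That set has dimension at most $d-1$. Below the threshold, the sample cannot reveal small oscillations of the design around a hyperplane, and these bias any estimate of the normal derivative.

\medskip
\noindent\textbf{Related work.} The upper bound in Theorem \ref{th.minimax} and the estimator \eqref{eq.linear} follow the classical duality between moduli and linear estimators \cite{DL,Don,AK}. The function $h_\mu$ is the spread function of \cite{Gai,SZ,ZY}, up to logarithms, and the integrand of $\Psi$ appears as a heuristic in \cite[Section 3.3]{Zam}. The principle that a convex set of Taylor polynomials changes shape at boundedly many scales comes from work on Whitney's extension problem \cite{Fef,CFIK}. Zero sets of nearly polynomial functions were studied in \cite{Yom}, and we measure their flatness by the numbers of Jones \cite{Jon}. The mixture in Theorem \ref{th.adapt}$(ii)$ is modelled on semiparametric lower bounds \cite{RTLV}. Theorem \ref{th.localmass} uses complexity regularisation \cite{Bar}, and our entropy arguments build on \cite{KT}. The main new steps are Propositions \ref{prop.square} and \ref{prop.sampling}.

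\medskip
\noindent\textbf{Examples.} The following pairs lie outside the framework of \cite{Zam}. Constants may depend on the parameters of the distributions. The calculations are in Appendix \ref{app.examples}.

\begin{example}[Gaussian pairs]\label{ex.gauss}
Let $P=\mN(0,I_d)$ and $Q=\mN(0,\gamma^{-1}I_d)$, so that $\gamma^*=\gamma$. For every $\beta>0$ and $\gamma<r_\beta$,
\[
\mR_{n,0}(P,Q)\asymp n^{-\gamma}(\log n)^{\{\gamma(2\beta+d)+d-2\beta-2\}/2}\qquad(n\to\infty).
\]
\end{example}

\begin{example}[Power-law source]\label{ex.power}
Let $Q$ be uniform on $[0,1]$ and let $p(x)=ax^{a-1}$ on $[0,1]$, with $a\ge1$. For every $\beta>0$,
\[
\mR_{n,m}(P,Q)\asymp\int_0^1\Big(n^{\frac{2\beta+1}{2\beta+a}}+nx^{a-1}+m\Big)^{-r_\beta}dx .
\]
This gives the rates of \cite{ZY} when $a\ne2+1/(2\beta)$. At $a=2+1/(2\beta)$ it gives $\mR_{n,0}\asymp n^{-r_\beta}\log n$. This logarithm appears in the proof of \cite[Theorem 2]{ZY} but not in its statement, and it cannot be removed.
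\end{example}

\begin{example}[Different dimensions]\label{ex.dim}
The following case is left open in \cite[Section 4.3]{Zam}. Let $\beta\le1$, $P\in\mP(\theta)$ and $\supp Q\subseteq\supp P$. Suppose that $Q(\B(x,r))\asymp q(x)r^{d'}$ for some function $q$, all $x\in\supp Q$ and all $r\le1$. Then
\[
\mR_{n,m}(P,Q)\asymp\int(1+np)^{-\frac{2\beta}{2\beta+d}}\wedge(1+mq)^{-\frac{2\beta}{2\beta+d'}}\,dQ .
\]
\end{example}

\section{Modulus, estimators, and assumptions}\label{sec.disc}

\subsection{Evaluating the modulus}

\begin{proposition}\label{prop.spread}
Let $x\in\RR^d$.
\begin{enumerate}
\item[$(i)$] For every $\beta>0$, $\omega_\mu(x)\ge c(d,\beta)\,h_\mu(x)^\beta$.
\item[$(ii)$] If $\beta\le1$, then $\omega_\mu(x)\le2h_\mu(x)^\beta$.
\item[$(iii)$] If $\mu$ dominates $A^{-1}h^{-2\beta-d}$ times Lebesgue measure on a ball of radius $h$ contained in $\B(x,Ah)$, then $\omega_\mu(x)\le C(d,\beta,A)\,h^\beta$.
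\end{enumerate}
\end{proposition}

Part $(ii)$ fails for every $\beta>1$. Take $d=1$, $\mu=n\delta_0$ and $n^{-1/(2\beta)}\le x\le1/2$. Then $h_\mu(x)=x$, whereas a function that is linear near the origin shows that $\omega_\mu(x)\gtrsim x$. The modulus in Theorem \ref{th.minimax} therefore cannot be replaced by $h_\mu^\beta$.

\subsection{The two estimators}\label{sec.est}

The estimator of Theorem \ref{th.adapt} balances worst-case bias and variance, given the covariates:
\begin{equation}\label{eq.linear}
\wh f(x):=\sum_i\wh w_i(x)Y_i,\qquad
\wh w(x):=\operatorname*{argmin}_{w\in\RR^{n+m}}\Big\{\sup_{\hn f\le1}\Big|f(x)-\sum_iw_if(X_i)\Big|^2+\|w\|^2\Big\}.
\end{equation}
The objective is jointly continuous and strongly convex in $w$. The minimiser is thus unique and continuous in $x$ and the covariates.

The estimator of Theorem \ref{th.localmass} is built separately on each cube $I$ of a partition of $\RR^d$ into cubes of diameter $1/2$. For integers $i,j,k\ge1$, let $\mF_{ijk}$ be the set of Borel functions $\RR^d\to[-L,L]$ that, on every ball of radius $1/k$, are within $L/j$ of a polynomial of degree less than $i$. Let $\mG_{ijk}\subseteq\mF_{ijk}$ be a smallest $4L/j$-net for the supremum norm on $I$. On the disjoint union $\mG$ of these nets, put $\pen(g):=\log|\mG_{ijk}|+2\log(3ijk)$, so that $\sum_{\mG}e^{-\pen(g)}\le1$. On $I$ we take
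\begin{equation}\label{eq.pen}
\widetilde f\in\operatorname*{argmin}_{g\in\mG}\Big\{\sum_{l:X_l\in I}(Y_l-g(X_l))^2+4(L\vee\sigma)^2\pen(g)\Big\}.
\end{equation}
The minimum exists because only finitely many penalties lie below any level.

\subsection{Remaining assumptions}

The proofs of Theorems \ref{th.minimax} and \ref{th.adapt}$(i)$ use only that the covariates are independent and that their laws sum to $\mu$. They therefore cover any number of sources, deterministic designs, and any measure $Q$ in the loss. The lower bounds are for Gaussian noise, and the two sides of Theorem \ref{th.minimax} match for a fixed ratio $L/\sigma$. Adaptation to $\beta$ is proved only under local mass. We make no claim about the computational cost of either estimator.

\appendix

\section{Preliminary Results}

Unless stated otherwise, constants in this appendix depend only on $d$ and $\beta$.

\subsection{Taylor polynomials and duality}

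Let $D$ be the dimension of the space of polynomials of degree at most $\ell$, and let $h_k:=2^{-k}$. Fix a smooth $\chi\colon\RR^d\to[0,1]$ that equals $1$ on $\B(0,1/2)$ and is supported in $\B(0,3/4)$, and put $\chi_{x,r}:=\chi((\cdot-x)/r)$. Define the Euclidean seminorms
\[
|f|_{x,r}:=\Big(\sum_{|a|\le\ell}r^{2(|a|-\beta)}\,\partial^af(x)^2\Big)^{1/2}.
\]
There is $C_0\ge1$ such that, for all $f\in C^\beta$ and $r,t\in(0,1]$,
\begin{gather}
t^{-\alpha}|f|_{x,r}\le|f|_{x,tr}\le t^{-\beta}|f|_{x,r},\label{eq.scale}\\
|f|_{y,r}\le C_0\big(|f|_{x,r}+[f]_\beta\big)\quad\text{if }\|x-y\|\le10\sqrt d\,r,\label{eq.move}\\
|f|_{x,1}\le C_0\hn f,\qquad \hn{\chi_{x,r}f}\le C_0\big(|f|_{x,r}+[f]_\beta\big).\label{eq.cut}
\end{gather}
The first line is immediate and the second is Taylor's formula. In \eqref{eq.cut}, the first bound holds because the Taylor polynomial of $f$ at $x$ is bounded by $C\hn f$ on $\B(x,1)$. The second is Leibniz's rule applied to $z\mapsto\chi(z)r^{-\beta}f(x+rz)$.

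\begin{lemma}\label{lem.dual}
For every finite measure $\nu$ and every $x$, there is $w\in L^2(\nu)$ such that $\|w\|_\nu\le\omega_\nu(x)$ and $|f(x)-\int wf\,d\nu|\le\omega_\nu(x)\hn f$ for all $f\in C^\beta$.
\end{lemma}

\begin{proof}
Equip $C^\beta\oplus L^2(\nu)$ with the sum of the norms. The functional $(f,f)\mapsto f(x)$ on the diagonal has norm $\omega_\nu(x)$. Extend it by the Hahn--Banach theorem, and let $w$ represent its restriction to the second summand.
\end{proof}

\subsection{Capturing the modulus by disjointly supported functions}

\begin{proposition}\label{prop.square}
For every finite measure $\mu$ there are countable families $\Phi_1,\dots,\Phi_M\subseteq C^\beta$, with $M\le C$, such that the members of each family have pairwise disjoint supports and satisfy $N_\mu(\phi)\le1$, and
\[
\omega_\mu(x)^2\le C\sum_{l=1}^M\sum_{\phi\in\Phi_l}\phi(x)^2\qquad\text{for all }x\in\RR^d .
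\]
\end{proposition}

\begin{proof}
Write $N=N_\mu$, $c_0:=1/(2C_0)$ and $\kappa:=c_0^{1/\alpha}$.

\medskip\noindent\textbf{Step 1: critical radii.} Call a subspace $V\subseteq C^\beta$ \textit{hidden at} $(x,r)$ if $N(v)\le c_0|v|_{x,r}$ for all $v\in V$. Then $|\cdot|_{x,r}$ is a norm on $V$, so $\dim V\le D$. By \eqref{eq.scale}, $V$ is also hidden at $(x,r')$ for all $r'\le r$. For $1\le j\le D$, let
\[
R_j(x):=\sup\{r\in(0,1]:\text{some $j$-dimensional subspace is hidden at }(x,r)\},
\]
and put $R_0:=1$, $R_{D+1}:=0$. The radii are non-increasing in $j$. Also $R_D(x)>0$, since the products of $\chi_{x,1}$ with polynomials of degree at most $\ell$ form a space that is hidden for small $r$.

Let $V$ be hidden at $(z,r)$ and $\|x-z\|\le r$. By \eqref{eq.move}, $|v|_{z,r}\le C_0|v|_{x,r}+\frac12|v|_{z,r}$ on $V$. Hence
\begin{equation}\label{eq.transport}
N(v)\le c_0|v|_{z,r}\le|v|_{x,r}\qquad(v\in V).
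\end{equation}
By \eqref{eq.scale}, $V$ is hidden at $(x,\kappa r)$. Therefore
\begin{equation}\label{eq.slow}
\|x-z\|<R_j(z)\quad\Longrightarrow\quad R_j(x)\ge\kappa R_j(z).
\end{equation}

\noindent\textbf{Step 2: the families.} Fix $1\le j\le D$ and put $\rho_j(z):=R_j(z)/2$. Vitali's covering lemma gives a countable set $S_j$ such that the balls $\B(z,\rho_j(z)/10)$, $z\in S_j$, are disjoint, and every $x$ has a point $z\in S_j$ with
\begin{equation}\label{eq.vitali}
\rho_j(z)\ge\rho_j(x)/2,\qquad\|x-z\|\le3\rho_j(z)/10 .
\end{equation}
If two of the balls $\B(z,3\rho_j(z)/4)$ meet, their radii differ by a factor of at most $1/\kappa$, by \eqref{eq.slow}. Comparing volumes shows that each of these balls meets at most $C$ others. A greedy colouring splits them into at most $C$ families of disjoint balls.

For $z\in S_j$, choose a $j$-dimensional space $V_{j,z}$ hidden at $(z,\rho_j(z))$, with a basis $(v_{j,z,i})_{i\le j}$ that is orthonormal for $|\cdot|_{z,\rho_j(z)}$. Put
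\[
\phi_{j,z,i}:=(3C_0)^{-1}\chi_{z,\rho_j(z)}\,v_{j,z,i}.
\]
Then $N(\phi_{j,z,i})\le1$ by \eqref{eq.cut}. The families $\Phi_l$ are obtained by fixing $j$, $i$ and the colour of $z$.

\medskip\noindent\textbf{Step 3: decomposition at a point.} Fix $x$ and $f$ with $N(f)\le1$. For $1\le j\le D$, choose $z_j$ as in \eqref{eq.vitali}, and write $\rho_j=\rho_j(z_j)$ and $V_j=V_{j,z_j}$. Put $V_0:=\{0\}$, $\rho_0:=1$ and $A:=((2+2^\beta)/c_0)^{1/\alpha}$. Say that $k\ge1$ has \textit{type} $j\in\{0,\dots,D\}$ if
\[
AR_{j+1}(x)<h_k\le R_j(x)/4 .
\]
In that case $h_k\le\rho_j$, and we set $\delta_k:=2^\beta(h_k/\rho_j)^\alpha$. The sum of the $\delta_k$ is at most $C$. An index without a type has $h_k\in(R_j(x)/4,AR_j(x)]$ for some $j\le D$, so there are at most $C$ such indices.

We construct functions $g_k$ and numbers $b_k$, starting from $g_0=f$ and $b_0=C_0$, such that
\begin{equation}\label{eq.invariant}
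N(g_k)\le b_k,\qquad|g_k|_{x,h_k}\le b_k .
\end{equation}
If $k$ has no type, take $g_k=g_{k-1}$ and $b_k=2^\beta b_{k-1}$. If $k$ has type $j$, let $v_k$ be the orthogonal projection of $g_{k-1}$ on $V_j$ for $|\cdot|_{x,h_k}$, and take $g_k=g_{k-1}-v_k$ and $b_k=(1+\delta_k)b_{k-1}$. We have $|v_k|_{x,h_k}\le2^\beta b_{k-1}$. For $j\ge1$, \eqref{eq.transport} and \eqref{eq.scale} give
\begin{equation}\label{eq.vk}
N(v_k)\le c_0|v_k|_{z_j,\rho_j}\le|v_k|_{x,\rho_j}\le\delta_kb_{k-1},
\end{equation}
and $v_k=0$ for $j=0$. This proves the first half of \eqref{eq.invariant}.

Suppose that $|g_k|_{x,h_k}>b_{k-1}$. Then $N(g_k)\le(1+2^\beta)|g_k|_{x,h_k}$. Moreover, $N\le|\cdot|_{x,h_k}$ on $V_j$, and $g_k$ is orthogonal to $V_j$. Hence, on the $(j+1)$-dimensional space $V_j+\RR g_k$,
\[
N\le(2+2^\beta)\,|\cdot|_{x,h_k}\le c_0\,|\cdot|_{x,h_k/A}.
\]
This forces $j<D$ and $R_{j+1}(x)\ge h_k/A$, contrary to the type of $k$. Thus \eqref{eq.invariant} holds.

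The numbers $b_k$ are bounded by $C$, so $|g_k(x)|\le Ch_k^\beta\to0$ and $f(x)=\sum_kv_k(x)$. Expand $v_k$ in the orthonormal basis of $V_j$, and note that $\chi_{z_j,\rho_j}(x)=1$. Then \eqref{eq.vk} yields
\[
|v_k(x)|\le C\delta_k\Big(\sum_{i\le j}\phi_{j,z_j,i}(x)^2\Big)^{1/2}.
\]
Summing over $k$ and taking the supremum over $f$ completes the proof.
\end{proof}

\subsection{Flatness of sublevel sets}\label{app.flat}

Let $d\ge2$ and $\delta\in(0,1/10]$, and let $Z_0\supseteq Z_1\supseteq\cdots$ be subsets of $\RR^d$. Let $\mD_k$ be the set of half-open dyadic cubes of side $h_k$ that meet $Z_k$, and $\mD:=\bigcup_{k\ge0}\mD_k$. For $I\in\mD_k$, with side $h_I$ and centre $c_I$, put
\[
Z_I:=Z_k\cap I,\qquad Z_I^*:=Z_k\cap5I,\qquad w_I:=\min_H\sup_{y\in Z_I^*}\operatorname{dist}(y,H),
\]
where $H$ ranges over affine hyperplanes. The parent of a cube of $\mD_{k+1}$ is in $\mD_k$. Also $w_I\le3h_I$, and $w_I\le w_J$ whenever $I\subseteq J$.

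A \textit{disc of} $I$ is a closed $(d-1)$-dimensional disc of radius $h_I$ centred at a point of $I$. Given a measure $\fm$, we call $I$ \textit{$\fm$-flat} if $w_I\le\delta h_I$ and some disc $\Delta$ of $I$ satisfies $\fm(\B(y,\delta h_I))\ge h_I^{d-1}$ for all $y\in\Delta$. This property is preserved when $\fm$ increases.

\begin{lemma}\label{lem.flat}
Let $J=[0,1)^d$, let $i\ge0$ be an integer and let $A\ge1$. Suppose that, on $9J$, the derivatives of $g$ of order at most $i$ are bounded by $A$ and those of order $i$ are $\alpha$-H\"older with constant $A$. Suppose also that
\[
\max_{|a|\le i}|\partial^ag|\ge1/A\ \text{ on }J,\qquad|g|\le Ah_k^{i+\alpha}\ \text{ on }Z_k\cap9J\quad(k\ge0).
\]
Then there is a measure $\fm$ such that
\[
\fm(\RR^d)+\sum_{I\in\mD,\ I\subseteq J}\Big(\frac{w_I}{h_I}+\one\{I\text{ is not $\fm$-flat}\}\Big)h_I^{d-1}\le C(d,i,\alpha,A,\delta).
\]
\end{lemma}

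\begin{proof}
Constants may depend on $(d,i,\alpha,A,\delta)$. We use induction on $i$. If $i=0$, then $Z_k\cap J$ is empty once $h_k^\alpha<A^{-2}$, and $\fm=0$ works. Let $i\ge1$ and define
\[
\rho(y):=\max_{|a|<i}|\partial^ag(y)|^{1/(i-|a|)}.
\]
Taylor's formula gives, on $9J$,
\begin{equation}\label{eq.rho}
\rho(y')\le C\big(\rho(y)+\|y-y'\|\big).
\end{equation}
Fix a small dyadic constant $\eta<1/A$. Cubes of side larger than $\eta$ contribute at most $C$. It thus suffices to treat the subcubes of one cube $J_0\in\mD$ of side $\eta$ inside $J$, and to add the resulting measures.

Call $I\in\mD$, $I\subseteq J_0$, \textit{degenerate} if $\inf_I\rho<h_I$. Within $J_0$, this property passes to parents. Every other cube lies in a maximal non-degenerate cube $W$. For such a cube, $\rho\ge h_W$ on $W$. Also $\rho\le Ch_W$ on $9W$, because either $W=J_0$ or \eqref{eq.rho} applies to a point of its degenerate parent. After rescaling $W$ to $J$, the function $h_W^{-i}g$ satisfies the hypotheses with $i-1$ in place of $i$ and a new constant $A$. By induction, the subcubes of $W$ and a corresponding measure contribute at most $Ch_W^{d-1}$. We may therefore assume that $J_0$ is degenerate. It remains to bound $\sum_Wh_W^{d-1}$ and the contribution of the degenerate cubes.

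\medskip\noindent\textbf{Step 1: a central hypersurface.} At some $y_0\in J_0$, all derivatives of order less than $i$ are smaller than $1/A$. Hence there are a unit vector $e$ and constants $c,r_0\in(0,1]$, independent of $\eta$, such that $|\partial_e^ig|\ge c$ on $\B(y_0,r_0)$.

Let $I$ be degenerate and $h=h_I$. Put $B_I:=\B(c_I,3\sqrt d\,h)$, so that $5I\subseteq B_I\subseteq B_{J_0}$, and let $U_I$ be the projection of $B_I$ on $e^\perp$. By \eqref{eq.rho}, $|\partial_e^{i-1}g|\le Ch$ on $B_I$. If $\eta$ is small, then for $u\in U_I$ the line $u+\RR e$ contains exactly one zero $\Gamma(u)$ of $\partial_e^{i-1}g$ in $\B(y_0,r_0)$, and $\|\Gamma(u)-c_I\|\le Ch$. By the implicit function theorem, the derivative of $\Gamma$ on $U_{J_0}$ is bounded and $\alpha$-H\"older, with constant $C$. So on $U_I$ the map $\Gamma$ is within $Ch^{1+\alpha}$ of its affine approximation at the centre. The latter parametrises a hyperplane $H_I$ that is uniformly transversal to $e$. Set
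\[
\rho_I:=\sup_{U_I}\rho\circ\Gamma\le Ch,\qquad\vartheta_I:=\rho_I/h+h^{\alpha/i}.
\]

\noindent\textbf{Step 2: reduction to $\vartheta_I$.} Let $y=\Gamma(u)+te\in Z_I^*$. Taylor's formula in $t$ gives $|t|^i\le C(h^{i+\alpha}+\sum_{j<i}\rho_I^{i-j}|t|^j)$. Hence $|t|\le C\vartheta_Ih$. This has three consequences.

First, $w_I\le C\vartheta_Ih$.

Second, let $\fm_0$ be a large constant times the image under $\Gamma$ of Lebesgue measure on $U_{J_0}$. Take the disc of $I$ parallel to $H_I$ and centred at a point of $Z_I$. Each of its points $y$ is within $C\vartheta_Ih$ of $\Gamma(u)$, where $u$ is the projection of $y$ on $e^\perp$. If $\vartheta_I$ is below a small constant, then $\Gamma$ maps a disc of radius $c\delta h$ around $u$ into $\B(y,\delta h)$, and $I$ is $\fm_0$-flat.

Third, a non-degenerate child $W\in\mD$ of $I$ contains a point $y=\Gamma(u)+te$ of $Z_I$. Then $h/2\le\rho(y)\le C(\rho_I+|t|)\le C\vartheta_Ih$, so $\vartheta_I\ge c$.

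Thus everything that remains is bounded by $C\sum_I\vartheta_Ih_I^{d-1}$, the sum being over degenerate cubes.

\medskip\noindent\textbf{Step 3: summation.} Let $|a|<i$. On $U_I$, the function $\partial^ag\circ\Gamma$ is within $Ch^{i-|a|+\alpha}$ of a polynomial of degree at most $i$. Indeed, by \eqref{eq.rho} we have $\|\nabla\partial^ag\|\le Ch^{i-|a|-1}$ within distance $Ch$ of $I$. So replacing $\Gamma$ by its affine approximation causes an error of the stated order, and so does replacing $\partial^ag$ by its Taylor polynomial at $c_I$.

For $\kappa=1/(i-|a|)$, every polynomial $T$ of degree at most $i$ satisfies $\sup_{U_I}|T|^\kappa\le Ch^{1-d}\int_{U_I}|T|^\kappa$, by scaling and compactness. It follows that
\[
\vartheta_Ih^{d-1}\le C\int_{U_I}\Big(\frac{\rho(\Gamma(u))}{h}+h^{\alpha/i}\Big)du .
\]
A given $u$ belongs to $U_I$ for at most $C$ degenerate cubes of each side $h$, because they all lie within $Ch$ of $\Gamma(u)$. It belongs to none unless $h\ge\rho(\Gamma(u))/C$. Summing two geometric series gives $\sum_I\vartheta_Ih_I^{d-1}\le C$.
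\end{proof}

\subsection{A sampling inequality}

\begin{proposition}\label{prop.sampling}
Let $d\ge2$, and suppose that $\beta\le1$ or $2\beta\ge d-1$. Put $K_0:=C_0(2C_0+1)$. Let $\nu\le\mu$ be a measure carried by a ball $\B(x,r)$ with $r\le1$. Suppose that some $g\in C^\beta$ satisfies $N_\nu(g)\le1$ and $|g|_{x,r}\ge K_0$. Then there is a random variable $\Xi\ge0$ with $\E\Xi\le C$ such that
\[
\|f\|_\nu^2\le C\|f\|_{\wh\mu}^2+\Xi\,\hn f^2\qquad\text{for all }f\in C^\beta .
\]
\end{proposition}

\begin{proof}
Put $t_k:=h_k^\beta$ and $Z_k:=\{y\in\B(x,r):|g(y)|\le t_k\}$, and use the notation of Appendix \ref{app.flat}. The constant $\delta=\delta(d,\beta)$ is fixed in Step 2. For $I\in\mD_k$, define $M_I:=\nu(Z_I^*)$ and
\[
\ul M_I:=\sup_{\Delta\text{ disc of }I}\ \inf_{y\in\Delta}\nu\big(Z_k\cap\B(y,2\delta h_k)\big)\quad\text{if }h_I\le r\text{ and }w_I\le\delta h_I,
\]
with $\ul M_I:=0$ otherwise. These balls lie in $5I$, and those around two opposite points of a disc are disjoint. Hence $M_I\ge2\ul M_I$. For $j\in\mathbb Z$, let
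\[
\mC_j:=\{I\in\mD:\ul M_I<2^j\le M_I\}.
\]

\noindent\textbf{Step 1: packing.} We claim that for every dyadic cube $J$ of side at most $1$ and every $j$,
\begin{equation}\label{eq.pack}
\sum_{I\in\mD,\ I\subseteq J}\frac{w_I}{h_I}\,h_I^{2\beta}+\sum_{I\in\mC_j,\ I\subseteq J}h_I^{2\beta}\le Ch_J^{2\beta}.
\end{equation}
The family $\mD$ has at most $C$ cubes of each side larger than $r/2$, so we may assume that $J\in\mD$ and $h_J\le r$. Take $y_0\in Z_J$. By \eqref{eq.scale} and \eqref{eq.move}, $\Lambda:=|g|_{y_0,h_J}\ge2C_0$. If $\beta\le1$, this contradicts $|g(y_0)|\le h_J^\beta$. In that case $\mD$ has no cube of side at most $r$, and the claim follows.

Let $\beta>1$. By \eqref{eq.move}, $\Lambda/(2C_0)\le|g|_{y,h_J}\le2C_0\Lambda$ on $9J$. After rescaling $J$ to the unit cube, Lemma \ref{lem.flat} applies to $g/(\Lambda h_J^\beta)$ with $i=\ell$. Scaling back, we obtain a measure $\fm$ for which the bound of the lemma is $Ch_J^{d-1}$. Since $2\beta\ge d-1$, we have $(h_I/h_J)^{2\beta}\le(h_I/h_J)^{d-1}$. It thus remains to bound $\sum h_I^{d-1}$ over the $\fm$-flat cubes $I\in\mC_j$ inside $J$.

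Such a cube $I\in\mD_k$ has a point $y_I$ on one of its discs with $\fm(\B(y_I,\delta h_k))\ge h_k^{d-1}$ and $\nu(Z_k\cap\B(y_I,2\delta h_k))<2^j$. Every $z\in\B(y_I,\delta h_k)$ then satisfies
\[
\nu\big(Z_k\cap\B(z,\delta h_k)\big)<2^j\le\nu\big(Z_k\cap\B(z,5\sqrt d\,h_k)\big).
\]
For a given $z$, this cannot hold for two indices $k<k'$ with $5\sqrt d\,h_{k'}\le\delta h_k$. So the balls $\B(y_I,\delta h_I)$ have bounded overlap, and $\sum h_I^{d-1}\le C\fm(\RR^d)\le Ch_J^{d-1}$. This proves \eqref{eq.pack}. As $|\mD_0|\le C$, the two sums in \eqref{eq.pack} are at most $C$ without the restriction $I\subseteq J$.

Call $I$ \textit{heavy} if $M_I\ge1$, and \textit{light} otherwise. A light cube with $2^j\le M_I<2^{j+1}$ lies in $\mC_j$, with $j<0$. Hence
\begin{equation}\label{eq.light}
\sum_{I\text{ light}}h_I^{2\beta}M_I\le C .
\end{equation}
Parents of heavy cubes are heavy. For a heavy cube, let $j(I)$ be the least integer $j\ge0$ with $\ul M_I<2^j$. Then $I\in\mC_{j(I)}$. If $j(I)\ge1$, then $\ul M_I\ge2^{j(I)-1}$, which can occur only when $\beta>1$.

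\medskip\noindent\textbf{Step 2: a local norm comparison.} Let $\ul M_I>0$, $h=h_I$ and $h'\in[h,1]$. We claim that for all $u\in C^\beta$,
\begin{equation}\label{eq.norming}
\sup_{Z_I}|u|\le C\Big(\ul M_I^{-1}\int_{5I}u^2d\nu\Big)^{1/2}+C\mathcal E,\qquad\mathcal E:=w_I\,(h')^{\beta-1}|u|_{c_I,h'}+h^\beta[u]_\beta .
\end{equation}
Let $\pi$ be the orthogonal projection on a hyperplane $H$ that attains $w_I$. Let $T$ be the Taylor polynomial of $u$ at $c_I$, composed with $\pi$. Then $|u-T|\le C\mathcal E$ on $Z_I^*$.

Choose a disc $\Delta$ for which the infimum in the definition of $\ul M_I$ is at least $\ul M_I/2$. All points of $\Delta$ are within $3\delta h$ of $H$. Since $\delta\le1/10$, the set $\pi(\Delta)$ contains a disc of radius $h/2$ in $H$. With $S:=\max_\Delta|T|$, equivalence of norms on polynomials gives $|T|+h\|\nabla T\|\le C_1S$ on $5I$, where $C_1$ does not depend on $\delta$. Fix $\delta:=\min\{1/10,1/(4C_1)\}$. Then $|T|\ge S/2$ on $\B(y,2\delta h)$, where $y\in\Delta$ attains $S$. So $|u|\ge S/2-C\mathcal E$ on a subset of $5I$ of $\nu$-mass at least $\ul M_I/2$. This bounds $S$, and \eqref{eq.norming} follows.

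\medskip\noindent\textbf{Step 3: a multiscale code.} We ask questions about $f\in\mH(1,\beta)$ in stages $k=0,1,\dots$, finitely many at each stage. Given the earlier answers, a question has finitely many possible answers. These receive costs $\xi$ such that $\sum e^{-\xi}\le1$. Let $\Pi_k$ be the finite partition of $\mH(1,\beta)$ according to the answers up to the end of stage $k$. Let $\len_k(f)$ be the total cost of these answers, which is constant on each class. Then
\begin{equation}\label{eq.kraft}
\sum_{F\in\Pi_k}e^{-\len_k(F)}\le1 .
\end{equation}
For a constant $K\ge2$, we maintain the following property:
\begin{equation}\label{eq.diam}
\sup_{Z_I}|f-f'|\le Kt_k\qquad\text{for $f,f'$ in the same class of $\Pi_k$ and heavy }I\in\mD_k .
\end{equation}
Stage $k$ has three parts. Part $(a)$ is omitted if $\beta\le1$.

\smallskip
$(a)$ \textit{Record} each cube $J\in\mD$ with $w_Jh_J^{\beta-1}\ge t_k$ that has not been recorded yet, in order of decreasing side. To record $J$ is to ask for the integers $\lfloor h_J^{|a|-\beta}\partial^af(c_J)\rfloor$, $|a|\le\ell$. Either $h_J=1$ or the parent of $J$ is already recorded. By \eqref{eq.scale}--\eqref{eq.cut}, there are at most $C$ possible answers. Each costs $\log C$.

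\smallskip
$(b)$ For each heavy $I\in\mD_k$, ask whether $I$ is \textit{active}, meaning that $j(I)=0$ or $\int_{5I}f^2d\nu>2^{j(I)}t_k^2$. The answer yes costs $j(I)$. The answer no, which is possible only if $j(I)\ge1$, costs $2^{1-j(I)}$.

\smallskip
$(c)$ For each active $I$, split the current class into at most $C$ parts on which \eqref{eq.diam} holds for $I$, and ask which part contains $f$, at cost $\log C$. Such a splitting exists. By \eqref{eq.diam} for the parent of $I$, or trivially if $k=0$, the class has diameter at most $2^\beta Kt_k$ on $Z_I$. On $I$, its members are within $C_2t_k$ of their Taylor polynomials at $c_I$. These polynomials lie in a ball of radius $(2^\beta K+2C_2)t_k$ for the seminorm $\sup_{Z_I}|\cdot|$ on a $D$-dimensional space. Covering this ball by balls of radius $t_k$ gives the splitting, provided that $K\ge2+2C_2$.

\smallskip
We must check \eqref{eq.diam} for an inactive cube $I$. Let $u=f-f'$. If $I$ is recorded, put $J=I$. Otherwise let $J$ be the largest unrecorded cube of $\mD$ that contains $I$. In both cases $w_Ih_J^{\beta-1}\le w_Jh_J^{\beta-1}\le3t_k$. Moreover, $J$ or its parent is recorded, or else $h_J=1$. So $|u|_{c_I,h_J}\le C$ by \eqref{eq.scale}--\eqref{eq.cut}. Finally, $\int_{5I}u^2d\nu\le8\ul M_It_k^2$. Now \eqref{eq.norming} with $h'=h_J$ gives $\sup_{Z_I}|u|\le C_3t_k$, where $C_3$ does not depend on $K$. We take $K:=C_3\vee(2+2C_2)$.

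\medskip\noindent\textbf{Step 4: the length of the code.} We claim that
\begin{equation}\label{eq.length}
\sum_{k\ge0}t_k^2\len_k(f)\le C\big(1+\|f\|_\nu\big).
\end{equation}
An answer of cost $\xi$ at stage $k$ contributes at most $C\xi t_k^2$ to this sum. A cube $J$ recorded at stage $k$ has $t_k^2\le w_J^2h_J^{2\beta-2}\le3(w_J/h_J)h_J^{2\beta}$. So part $(a)$ contributes at most $C$, by \eqref{eq.pack}. The inactive cubes contribute at most $C\sum_{j\ge1}2^{-j}\sum_{I\in\mC_j}h_I^{2\beta}\le C$.

Let $S_j$ be the sum of $h_I^{2\beta}$ over the active cubes with $j(I)=j$. By \eqref{eq.pack}, $S_j\le C$. For $j\ge1$, go through these cubes in order of decreasing side, and select $I$ if $5I$ is disjoint from $5I'$ for all $I'$ selected earlier. Each of the cubes lies in $13I$ for some selected $I$, and $13I$ is a union of $13^d$ dyadic cubes of side $h_I$. Hence, by \eqref{eq.pack},
\[
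S_j\le C\sum_{I\text{ selected}}h_I^{2\beta}\le C2^{-j}\sum_{I\text{ selected}}\int_{5I}f^2d\nu\le C2^{-j}\|f\|_\nu^2 .
\]
The geometric mean of the two bounds gives $S_j\le C2^{-j/2}\|f\|_\nu$ for $j\ge1$. The active cubes contribute at most $C\sum_{j\ge0}(1+j)S_j$, and \eqref{eq.length} follows.

\medskip\noindent\textbf{Step 5: level sets.} Let $Z_k'$ be the union of the sets $Z_I$ over the heavy $I\in\mD_k$. For $F\in\Pi_k$, pick $f_F\in F$ and put $A_F:=Z_k'\cap\{|f_F|>2Kt_k\}$. These sets are deterministic. By \eqref{eq.diam}, every $f\in F$ satisfies
\[
Z_k'\cap\{|f|>3Kt_k\}\subseteq A_F\subseteq\{|f|>Kt_k\}.
\]
Independence of the covariates gives $\E e^{-\wh\mu(A)}\le e^{-(1-1/e)\mu(A)}\le e^{-\nu(A)/2}$ for every Borel set $A$. By \eqref{eq.kraft}, the variable
\[
W_k:=\sum_{F\in\Pi_k}\exp\big\{\nu(A_F)/2-\wh\mu(A_F)-\len_k(F)\big\}
\]
has mean at most $1$. Each exponent is at most $W_k$. Therefore, for all $f\in\mH(1,\beta)$,
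\begin{equation}\label{eq.level}
\nu\big(Z_k\cap\{|f|>3Kt_k\}\big)\le2\wh\mu\{|f|>Kt_k\}+2\len_k(f)+2W_k+\sum_{I\in\mD_k\text{ light}}M_I .
\end{equation}
On $\B(x,r)$ we have
\[
f^2\le Cg^2+C\sum_{k\ge0}t_k^2\,\one_{Z_k\cap\{|f|>3Kt_k\}}.
\]
To see this at a point $y$ with $f(y)\ne0$, take the least $k$ with $|f(y)|>3Kt_k$. Then $|f(y)|\le Ct_k$, and either $y\in Z_k$ or $|g(y)|>t_k$. We also have $\sum_kt_k^2\one_{\{|f|>Kt_k\}}\le Cf^2$. Multiply \eqref{eq.level} by $t_k^2$, sum over $k$, and use \eqref{eq.light}, \eqref{eq.length} and $\|g\|_\nu\le1$. This gives
\[
\|f\|_\nu^2\le C\Big(\|f\|_{\wh\mu}^2+1+\|f\|_\nu+\sum_{k\ge0}t_k^2W_k\Big).
\]
The term $C\|f\|_\nu$ is absorbed by Young's inequality. Homogeneity then yields the proposition, with $\Xi=C(1+\sum_kt_k^2W_k)$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{th.minimax}}

\noindent\textbf{Upper bound.} Constant functions show that $\omega_\mu\ge\omega_0:=(1+\sqrt{n+m})^{-1}$. The unit ball of $C^\beta$ is uniformly equicontinuous. We can thus partition $\RR^d$ into equal cubes so small that $|f(x)-f(z)|\le\omega_0\hn f$ whenever $z$ is the centre of the cube containing $x$. Then $\omega_\mu(z)\le2\omega_\mu(x)$. Let $w_z$ be given by Lemma \ref{lem.dual} for $\mu$ and $z$, and put $\wh f(x):=\sum_iw_z(X_i)Y_i$. Its mean is $\int w_zf_*\,d\mu$, so its bias is at most $3L\omega_\mu(x)$. Its variance is at most $(L^2+\sigma^2)\|w_z\|_\mu^2\le4(L^2+\sigma^2)\omega_\mu(x)^2$. Integrating against $Q$ gives the bound.

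\medskip\noindent\textbf{Lower bound.} We use Assouad's method. Let $\Phi$ be a finite subset of one of the families in Proposition \ref{prop.square}, and let $b:=(L\wedge\sigma)/3$. For $\xi\in\{-1,1\}^\Phi$, put $f_\xi:=b\sum_{\phi\in\Phi}\xi_\phi\phi$. Any two points meet at most two of the supports, so $\hn{f_\xi}\le3b\le L$.

If $\xi$ and $\xi'$ differ only at $\phi$, the Kullback--Leibler divergence between the laws of the data is $2b^2\|\phi\|_\mu^2/\sigma^2\le1/2$. By Pinsker's inequality, their total variation distance is at most $1/2$. On $\supp\phi$ we have $(\wh f-f_\xi)^2+(\wh f-f_{\xi'})^2\ge2b^2\phi^2$. For uniformly distributed $\xi$, every estimator therefore satisfies
\[
\E\|\wh f-f_\xi\|_Q^2\ge\sum_{\phi\in\Phi}\E\int_{\supp\phi}(\wh f-f_\xi)^2dQ\ge\frac{b^2}2\sum_{\phi\in\Phi}\|\phi\|_Q^2 .
\]
Let $\Phi$ exhaust $\Phi_l$, average over $l\le M$, and apply Proposition \ref{prop.square}. \qed

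\subsection{Proof of Theorem \ref{th.adapt}}

\noindent\textbf{Part $(i)$.} By Lemma \ref{lem.dual} applied to $\wh\mu$, the minimum in \eqref{eq.linear} is at most $2\omega_{\wh\mu}(x)^2$. Given the covariates, the mean squared error at $x$ is thus at most $2(L\vee\sigma)^2\omega_{\wh\mu}(x)^2$. It suffices to prove that
\begin{equation}\label{eq.goal}
\E\,\omega_{\wh\mu}(x)^2\le C\,\omega_\mu(x)^2 .
\end{equation}
We may assume that $d\ge2$. Indeed, identifying $\RR$ with $\RR\times\{0\}$ leaves both moduli unchanged on that line, and every $\beta$ satisfies the hypothesis when $d=2$.

For $r\in(0,1]$, let $\nu_r:=\chi_{x,r}^2\,\mu$ and $\Lambda(r):=\sup\{|f|_{x,r}:N_{\nu_r}(f)\le1\}$. Both $|f|_{x,r}$ and $\|f\|_{\nu_r}$ are continuous in $r$, uniformly over $\hn f\le1$, so $\Lambda$ is continuous. We have $\Lambda(1)\le C_0$, and constant functions show that $\Lambda(r)\to\infty$ as $r\to0$. Choose $r$ with $\Lambda(r)=2K_0$, and put $\nu:=\nu_r$.

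If $N_\nu(f)\le1$, then \eqref{eq.cut} gives $N_\mu(\chi_{x,r}f)\le C_0(2K_0+1)+1$. Hence $\omega_\nu(x)\le C\omega_\mu(x)$. By the choice of $r$, there is also $g$ with $N_\nu(g)\le1$ and $|g|_{x,r}\ge K_0$. Proposition \ref{prop.sampling} now gives, for all $f\in C^\beta$,
\[
|f(x)|\le\omega_\nu(x)N_\nu(f)\le C\,\omega_\mu(x)\big(1+\Xi^{1/2}\big)N_{\wh\mu}(f).
\]
This implies \eqref{eq.goal}.

\medskip\noindent\textbf{Part $(ii)$.} Constants may now depend on $L$ and $\sigma$. Since $(d-1)/\beta>2$, we can fix $\kappa\in(0,1/4)$ with $(\frac12-\kappa)(2+\frac{d-1}\beta)>2$. Put
\[
\tau:=n^{-1/2+\kappa},\qquad h:=\tau^{1/\beta},\qquad t_0:=n^{-\kappa/d},\qquad G:=2h\mathbb Z^{d-1}\cap[-1,1]^{d-1}.
\]
Then $\tau=o(t_0)$ and $|G|\asymp h^{1-d}$. Let $Q$ be the point mass at $x_0:=(0,t_0)$. For $\xi\in\{-1,1\}^G$, let $P_\xi$ give mass $3/(4|G|)$ to $(u,\xi_u\tau)$ and mass $1/(4|G|)$ to $(u,-\xi_u\tau)$, for each $u\in G$. These sources form $\mP_n$.

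\smallskip\textit{Known source.} Let $N_{nP_\xi}(f)\le1$. A fraction at least $ct_0^{2(d-1)}$ of the sites $u\in G$ satisfy $\|u\|\le t_0^2$. For one of them,
\[
|f(u,\tau)|+|f(u,-\tau)|\le Cn^{-1/2}t_0^{-(d-1)}=C\tau t_0 .
\]
By the mean value theorem, $|\partial_df(u,t)|\le Ct_0$ for some $|t|\le\tau$. The gradient of $f$ is bounded and H\"older of exponent $\beta':=(\beta\wedge2)-1>0$, with constant $C$. Moving from $(u,\tau)$ to $(u,t_0)$ and then to $x_0$, we get $|f(x_0)|\le Ct_0^{1+\beta'}$. By Theorem \ref{th.minimax},
\begin{equation}\label{eq.known}
\mR_{n,0}(P_\xi,Q)\le Ct_0^{2+2\beta'}\qquad\text{for every }\xi .
\end{equation}

\textit{Unknown source.} With cut-off functions $\chi$ in dimensions $1$ and $d-1$, define
\[
f_\xi(v,t):=b\,\chi(t)\Big(t-2\tau\sum_{u\in G}\xi_u\,\chi\Big(\frac{v-u}h\Big)\Big).
\]
The bumps have disjoint supports and $\tau=h^\beta$. So $f_\xi\in\mH(L,\beta)$ for a small constant $b>0$. For large $n$, $f_\xi(x_0)\ge bt_0/2$. Draw $\xi$ uniformly, and then draw the covariates from $P_\xi$. Let $\PP_0$ and $\PP_1$ be the laws of the data when $f_*=0$ and $f_*=f_\xi$, respectively. The covariates have the same law under both. Given the covariates, the $\xi_u$ are independent, so the conditional Kullback--Leibler divergence is a sum over the sites.

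At a point $(u,\tau T)$ with $T=\pm1$, the function $f_\xi$ equals $\zeta:=b\tau(T-2\xi_u)$, and $|\zeta|\le3b\tau$. Suppose that this is the only observation at the site $u$. Then $\xi_u$ has conditional mean $T/2$, so $\zeta$ is conditionally centred. The divergence at this site is at most the $\chi^2$-divergence $\E e^{\zeta\zeta'/\sigma^2}-1\le C\tau^4$, where $\zeta'$ is a conditionally independent copy of $\zeta$. A site with $k\ge2$ observations contributes at most $Ck\tau^2$, by convexity. The expected number of observations that share their site is at most $n^2/|G|$. Hence
\[
\operatorname{KL}(\PP_1,\PP_0)\le C\big(n\tau^4+n^2\tau^{2+(d-1)/\beta}\big)\longrightarrow0 .
\]
For any estimator and large $n$, it follows that $\PP_0\{\wh f(x_0)>bt_0/4\}+\PP_1\{\wh f(x_0)\le bt_0/4\}\ge1/2$. So for some $\xi$ and some $f_*\in\{0,f_\xi\}$, the risk under $P_\xi$ is at least $ct_0^2$. Comparing with \eqref{eq.known} proves the claim with $\eta=2\beta'\kappa/d$. \qed

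\subsection{Proof of Theorem \ref{th.localmass}}

Put $\lambda:=np+mq$. For $x\in\supp Q$ and $h=c(1+\lambda(x))^{-1/(2\beta+d)}$, local mass gives $h^{2\beta}\mu(\B(x,h))\le1$. The lower bound follows from Proposition \ref{prop.spread}$(i)$ and Theorem \ref{th.minimax}. We turn to the estimator \eqref{eq.pen} on a fixed cube $I$.

\medskip\noindent\textbf{Size of the nets.} Cover $I$ by a sequence of at most $Ck^d$ balls of radius $1/k$, with consecutive centres at distance at most $1/k$. On each ball, fix a maximal $L/j$-separated set of polynomials of degree less than $i$. A member of $\mF_{ijk}$ is within $2L/j$ of one of them on each ball. There are at most $(Cj)^C$ choices on the first ball. Consecutive choices differ by at most $4L/j$ on the overlap, hence by at most $CL/j$ on the next ball. This leaves at most $C$ choices at each later step. So $\log|\mG_{ijk}|\le C(d,i)(k^d+\log j)$.

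\medskip\noindent\textbf{Oracle inequality.} Let $t:=1/(4(L\vee\sigma)^2)$ and
\[
S(g):=\sum_{l:X_l\in I}\big\{(Y_l-g(X_l))^2-\eps_l^2\big\},\qquad\Delta(g):=\int_I(g-f_*)^2d\mu .
\]
A term of $S(g)$ equals $v^2-2v\eps_l$, where $v=(g-f_*)(X_l)$ and $tv^2\le1$. Given $X_l$, the noise assumption yields
\[
\E e^{-t(v^2-2v\eps_l)}\le e^{-tv^2/2}\le1-tv^2/4,\qquad\E e^{t(v^2-2v\eps_l)}\le e^{3tv^2/2}\le1+4tv^2 .
\]
By independence, $\E e^{-tS(g)}\le e^{-t\Delta(g)/4}$ and $\E e^{tS(g)}\le e^{4t\Delta(g)}$. Summing the first bound over $\mG$ gives
\[
\E\exp\big\{t\Delta(\widetilde f)/4-tS(\widetilde f)-\pen(\widetilde f)\big\}\le1 .
\]
Since $\widetilde f$ minimises $tS+\pen$, the Cauchy--Schwarz inequality gives $\E e^{t\Delta(\widetilde f)/8}\le e^{2t\Delta(g)+\pen(g)/2}$ for every $g\in\mG$. Consequently, for $u\ge1$,
\begin{equation}\label{eq.oracle}
\|\Delta(\widetilde f)\|_{L^u(\PP)}\le C\big(\Delta(g)+\pen(g)+u\big).
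\end{equation}

\noindent\textbf{Summation over the cubes.} If $x,y\in\supp P$ and $\|x-y\|\le1/2$, then $p(y)\le2^d\theta P(\B(x,1))\le2^d\theta^2p(x)$. The same holds for $q$. For each cube with $Q(I)>0$, pick $x_I\in I\cap\supp Q$, and put $q_I:=q(x_I)$ and $\lambda_I:=\lambda(x_I)$. Then $q\asymp q_I$ and $\lambda\asymp\lambda_I$ on $\B(x_I,1/2)\cap\supp Q$. Also $\mu(I)\le C\lambda_I$ and $Q(I)\le Q(\B(x_I,1/2))\asymp q_I$. Hence
\[
\int_I(\widetilde f-f_*)^2dQ\le Cq_I\big(1\wedge\Delta(\widetilde f)/\lambda_I\big).
\]
If $\lambda_I\ge u$, take $k=\lceil\lambda_I^{1/(2\beta+d)}\rceil$, $j=1\vee\lfloor ck^\beta\rfloor$ and $i=\ell+1$. Then $f_*\in\mF_{ijk}$, and some $g\in\mG_{ijk}$ has $\Delta(g)+\pen(g)\le C(\lambda_Ik^{-2\beta}+k^d)\le C\lambda_I^{1-r_\beta}$. We use \eqref{eq.oracle} in this case, and the bound $Cq_I$ if $\lambda_I<u$. In both cases,
\[
\Big\|\int_I(\widetilde f-f_*)^2dQ\Big\|_{L^u(\PP)}\le Cq_I\Big(1+\frac{\lambda_I}u\Big)^{-r_\beta}\le C\int_{\B(x_I,1/2)}\Big(1+\frac\lambda u\Big)^{-r_\beta}dQ .
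\]
These balls have bounded overlap. By Minkowski's inequality, the $L^u(\PP)$ norm of $\|\widetilde f-f_*\|_Q^2$ is at most $C\Psi(n/u,m/u)$. The case $u=1$ is the bound in expectation, and Markov's inequality gives the deviation bound. \qed

\subsection{Proof of Corollary \ref{cor.transfer}}

For $(i)$, note that $(1+\lambda)^{-r_\beta}\le(np)^{-a\gamma}(mq)^{-(1-a)s}$ and apply H\"older's inequality. For $(ii)$, write
\begin{equation}\label{eq.layer}
\Psi(n,m)=r_\beta\int_1^\infty Q\{1+\lambda\le v\}\,v^{-r_\beta}\,\frac{dv}v .
\end{equation}
This is at most $C\int_1^\infty\psi(v)\,dv/v$, where $\psi(v):=v^{-r_\beta}\min\{1,(v/n)^\gamma,(v/m)^s\}$. The function $\psi$ consists of at most three pieces, each a power with non-zero exponent. So the integral is at most $C\sup_{v\ge1}\psi(v)$. The minimum in $\psi$ is bounded by $(v/n)^{\gamma\wedge r_\beta}$ and by $(v/m)^{s\wedge r_\beta}$, which gives the first inequality. If $(\gamma-r_\beta)(s-r_\beta)<0$, it is also bounded by $(v/n)^{a\gamma}(v/m)^{(1-a)s}$ with $a=(r_\beta-s)/(\gamma-s)$, which gives the second. \qed

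\section{Proofs for Section \ref{sec.disc} and the examples}\label{app.examples}

\begin{proof}[Proof of Proposition \ref{prop.spread}]
$(i)$ For $h<h_\mu(x)$, the function $f=h^\beta\chi_{x,h}$ has $N_\mu(f)\le C_0+1$ and $f(x)=h^\beta$.

$(ii)$ Let $N_\mu(f)\le1$. If $h_\mu(x)=1$, use $|f(x)|\le1$. Otherwise take $h\in(h_\mu(x),1]$. Averaging over $\B(x,h)$ gives $|f(x)|\le h^\beta+\mu(\B(x,h))^{-1/2}\le2h^\beta$.

$(iii)$ Let $N_\mu(f)\le1$, and let $T$ be the Taylor polynomial of $f$ at $x$. On the given ball, the Lebesgue average of $f^2$ is at most $Ch^{2\beta}$, and $|f-T|\le Ch^\beta$. Equivalence of norms on polynomials gives $|f(x)|=|T(x)|\le Ch^\beta$.
\end{proof}

\begin{proof}[Proof for Example \ref{ex.gauss}]
Define $R$ by $np(x)=R^{2\beta+d}$ for $\|x\|=R$, so that $R\asymp\sqrt{\log n}$. Since $q$ is proportional to $p^\gamma$, its value on this sphere is $q_R\asymp n^{-\gamma}R^{\gamma(2\beta+d)}$.

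For $\|x\|\le R$, put $h=(np(x))^{-1/(2\beta+d)}\le1/R$. Then $p\asymp p(x)$ on $\B(x,h)$, and Proposition \ref{prop.spread} gives $\omega_\mu(x)^2\asymp(np(x))^{-r_\beta}$. This region contributes
\[
\int_{\|x\|\le R}\omega_\mu^2\,dQ\asymp R^{-2\beta}q_R\int_{\|x\|\le R}e^{-(r_\beta-\gamma)(R^2-\|x\|^2)/2}\,dx\asymp q_RR^{d-2-2\beta}.
\]
For $\|x\|=R+t$ with $t>0$, we have $\omega_\mu(x)\lesssim(t+1/R)^\beta$. This is trivial if $t+1/R>1$. Otherwise it follows from Proposition \ref{prop.spread}$(iii)$, with a ball of radius $t+1/R$ inside $\B(0,R)$. The outer region thus contributes at most
\[
Cq_R\int_0^\infty(t+1/R)^{2\beta}e^{-\gamma Rt}(R+t)^{d-1}dt\lesssim q_RR^{d-2-2\beta}.
\]
Theorem \ref{th.minimax} completes the proof.
\end{proof}

\begin{proof}[Proof for Examples \ref{ex.power} and \ref{ex.dim}]
In Example \ref{ex.power}, fix $x\in[0,1]$ and put
\[
h:=\tfrac18\Big(n^{\frac{2\beta+1}{2\beta+a}}+nx^{a-1}+m\Big)^{-1/(2\beta+1)}.
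\]
Then $n(x+h)^{a-1}+m\asymp h^{-2\beta-1}$. The density of $\mu$ is at most of this order on $\B(x,h)$. It is at least of this order on an interval of length $2h$ inside $[0,1]\cap\B(x,3h)$. Proposition \ref{prop.spread} gives $\omega_\mu(x)\asymp h^\beta$, and Theorem \ref{th.minimax} applies.

In Example \ref{ex.dim}, $\mu(\B(x,h))\asymp np(x)h^d+mq(x)h^{d'}$ for $x\in\supp Q$ and $h\le1$. Hence
\[
h_\mu(x)\asymp(1+np(x))^{-1/(2\beta+d)}\wedge(1+mq(x))^{-1/(2\beta+d')},
\]
and \eqref{eq.spread} applies.
\end{proof}

\end{document}
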